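\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\title{Highest weight categories without finiteness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\theoremstyle{definition}
\newtheorem{exm}[lem]{Example}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gr}{gr}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lto}{\longrightarrow}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
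\def\vA{\vec{\mathcal A}}
\def\vB{\vec{\mathcal B}}
\def\al{\alpha}
\def\la{\lambda}
\def\e{\varepsilon}
\def\De{\Delta}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\Om{\Omega}
\def\na{\nabla}

\begin{document}

\begin{abstract}
Highest weight categories are characterised among all abelian length categories by homological localisations with semisimple quotients. No base field and no Ext-finiteness are needed, and the poset of weights only has to satisfy the descending chain condition on intervals. For every other poset the characterisation fails.
\end{abstract}

\maketitle

\section{Introduction}

The notion of a highest weight category is due to Cline, Parshall, and Scott \cite{CPS}. It allows any interval-finite poset of weights, and infinite posets are needed already for the representations of a reductive group. For finitely many weights there is an intrinsic description. Krause \cite[Theorem~3.4]{Kr} proved that an abelian length category $\A$ with finitely many simple objects, such that $\A$ and $\A^\op$ are Ext-finite, is a highest weight category precisely when it is built from division rings by a finite chain of homological recollements. Here we remove both finiteness assumptions, and we determine exactly the posets for which a description of this kind is valid.

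Let the simple objects of a length category $\A$ be indexed by a poset $\La$. We call $\A$ a highest weight category if their injective envelopes, taken in the ind-completion, have good filtrations. This is the definition from \cite{CPS} with its finiteness requirements deleted; see Definition~\ref{de:hwt}. Each ideal $\Ga\subseteq\La$ determines a Serre subcategory $\A_\Ga$, and its inclusion is \emph{homological} if it preserves all Ext groups.

\begin{thm}\label{th:main}
Let $\A$ be an abelian length category whose simple objects are indexed by a poset $\La$. Suppose that every interval of $\La$ satisfies the descending chain condition. Then $\A$ is a highest weight category if and only if the following holds:
\begin{enumerate}
\item $\A_\Ga/\A_\Om$ is semisimple for all ideals $\Om\subseteq\Ga$ such that $\Ga\setminus\Om$ is an antichain.
\item The inclusion $\A_\Ga\to\A$ is homological for every ideal $\Ga$.
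\end{enumerate}
\end{thm}

In (2) it suffices to consider the inclusions $\A_{<\la}\to\A_{\le\la}$ and the groups $\Ext^2$; see Theorem~\ref{th:hwt}. These inclusions induce recollements exactly when the standard and costandard objects have finite length. In particular, Krause's theorem is a special case, and his hypothesis on $\A^\op$ is needed only for the existence of adjoints (Corollary~\ref{co:finite}).

The assumption on $\La$ holds for all interval-finite and for all well-founded posets. It cannot be weakened, even if one asks for genuine recollements and permits a change of the order.

\begin{thm}\label{th:sharp}
Let $k$ be a field and $\La$ a poset having an infinite descending chain in one of its intervals. Then there is a $k$-linear length category $\A$, with finite dimensional $\Hom$ and $\Ext^1$ spaces and simple objects indexed by $\La$, having the following properties:
\begin{enumerate}
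\item Both conditions of Theorem~\ref{th:main} hold.
\item Each inclusion $\A_{<\la}\to\A_{\le\la}$ induces a recollement with quotient $\mod k$.
\item There is no partial order on the simple objects for which $\A$ is a highest weight category.
\end{enumerate}
\end{thm}

The closest earlier extension of Krause's theorem is due to Wiggins \cite[Theorem~7.4]{Wi}. He works with finite posets and finite dimensional algebras, shows that $\Ext^2$ suffices, and admits strata that are not semisimple. We extend his result as well (Theorem~\ref{th:eps}). Criteria involving $\Ext^2$ go back to \cite{DR} and \cite[\S3.2]{BGS}. They are known for posets whose principal ideals are finite, by work of Coulembier \cite{Co} and of Brundan and Stroppel \cite{BS}. For graded and pseudocompact variants under other finiteness assumptions, see \cite[Theorem~3.47]{Kh} and \cite{MZ}; for further characterisations with finitely many weights, see \cite{BB1,BB2}. That truncation of a highest weight category preserves Ext groups is classical \cite{Do}, \cite[\S3]{CPS}. So the main point of Theorem~\ref{th:main} is the converse, which appears to be new even for interval-finite posets. The upper finite categories of \cite{BS} have objects of infinite length and are not treated here.

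We collect facts about localisations in \S\ref{se:loc}. In \S\ref{se:strat} we prove a local-to-global principle for arbitrary strata. The usual induction on the number of weights is replaced there by an induction on the cohomological degree, carried out for all ideals at once. This is applied to highest weight categories in \S\ref{se:hwt} and to stratified categories in \S\ref{se:eps}. The counterexamples are in \S\ref{se:examples}.

\section{Localisations}\label{se:loc}

\subsection*{Abelian length categories}

Throughout, $\A$ is an essentially small abelian category whose objects have finite length. Its ind-completion $\vA$ is a Grothendieck category. Each object of $\vA$ is the directed union of its finite length subobjects, and $\A$ identifies with the subcategory of finite length objects. Let $I(S)$ denote the injective envelope in $\vA$ of a simple object $S$. The following standard facts are used freely; see \cite[Chapters~II and IV]{Ga} and \cite{Oo}.
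\begin{enumerate}
\item Every object has an essential socle, and direct sums of injective objects are injective. So an object with socle $\bigoplus_i S_i$ has injective envelope $\bigoplus_i I(S_i)$.
\item $I(S)$ occurs in degree $p$ of a minimal injective resolution of $Y$ iff $\Ext^p(S,Y)\ne0$. An object $Y$ is injective iff $\Ext^1(S,Y)=0$ for all simple $S$, iff $\Hom(-,Y)$ is exact on $\A$.
\item For $X\in\A$ the functor $\Ext^p_{\vA}(X,-)$ preserves directed colimits, and on $\A$ it agrees with Yoneda's $\Ext^p_\A(X,-)$. We write $\Ext^p_\A$ for both.
\end{enumerate}

A \emph{filtration} of $Y\in\vA$ is an ascending chain of subobjects $(F_\al)_{\al\le\sigma}$, indexed by ordinals, such that $F_0=0$, $F_\sigma=Y$, and $F_\al=\bigcup_{\beta<\al}F_\beta$ for each limit ordinal $\al$. For a class of objects $\C$, let $\Filt(\C)$ be the class of objects having a filtration with all factors $F_{\al+1}/F_\al$ isomorphic to objects in $\C$.

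\begin{lem}\label{le:filt}
Let $X\in\A$ and $p\ge0$. If $\Ext^p_\A(X,-)$ vanishes on $\C$, then it vanishes on $\Filt(\C)$.
\end{lem}
\begin{proof}
The functor is half exact and preserves directed colimits. Now use transfinite induction.
\end{proof}

\subsection*{Homological inclusions}

A Serre subcategory $\B\subseteq\A$ gives rise to a localisation sequence \cite[Chapter~III]{Ga}
\[
\begin{tikzcd}
\vB \arrow[tail,yshift=0.75ex]{rr} &&\vA \arrow[twoheadrightarrow,yshift=-0.75ex]{ll}{t}
\arrow[twoheadrightarrow,yshift=0.75ex]{rr}{q} &&\vA/\vB\,. \arrow[tail,yshift=-0.75ex]{ll}{s}
\end{tikzcd}
\]
Here $tY$ is the largest subobject of $Y$ that lies in $\vB$. For a simple object $S\in\B$, the injective envelope in $\vB$ is $tI(S)$. The category $\vA/\vB$ is the ind-completion of $\A/\B$. Its simple objects are the $qS$ with $S\notin\B$ simple, and their injective envelopes are the $qI(S)$. The functor $q$ is exact, and its right adjoint $s$ is fully faithful and preserves injectivity.

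The \emph{depth} of $Y\in\vA$ with respect to $\B\subseteq\A$ is the least $p$ such that $\Ext^p_\A(X,Y)\neq0$ for some $X\in\B$, and $\infty$ if there is none. It suffices to consider simple objects $X$. The essential image of $s$ consists of the objects of depth at least two; these are called \emph{closed}.

For $1\le n\le\infty$ the inclusion $\B\to\A$ is \emph{$n$-homological} if the map
\begin{equation}\label{eq:compare}
\Ext^p_\B(X,Y)\lto\Ext^p_\A(X,Y)
\end{equation}
is bijective for all $X,Y\in\B$ and all integers $p\le n$. The same is then true for $Y\in\vB$. The condition always holds for $n=1$, and \emph{homological} means $\infty$-homological. We say that the inclusion \emph{induces a recollement} if both $\B\to\A$ and $\A\to\A/\B$ have a left and a right adjoint.

The following criterion is well known for module categories and for recollements \cite{APT,Ps}; compare also \cite[Proposition~A.1]{Kr}.

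\begin{lem}\label{le:depth}
For $1\le n\le\infty$ the following are equivalent:
\begin{enumerate}
\item The inclusion $\B\to\A$ is $n$-homological.
\item The map \eqref{eq:compare} is surjective for all $X,Y\in\B$ and $2\le p\le n$.
\item $I(S)/tI(S)$ has depth at least $n$ for every simple object $S$.
\end{enumerate}
\end{lem}
\begin{proof}
For $X\in\B$ and an injective object $I\in\vA$ we have $\Hom(X,I/tI)=0$. Hence $\Ext^1_\A(X,tI)=0$, and
\[\Ext^p_\A(X,tI)\cong\Ext^{p-1}_\A(X,I/tI)\qquad(p\ge2).\]

(1) $\Rightarrow$ (2) is clear.

(2) $\Rightarrow$ (3): Passing to directed colimits, the map \eqref{eq:compare} is surjective for $Y=tI$, and this object is injective in $\vB$.

(3) $\Rightarrow$ (1): An injective object $J$ of $\vB$ is a direct sum of objects $tI(S)$. Thus $\Ext^p_\A(X,J)=0$ for $1\le p\le n$. Embed a given $Y\in\vB$ into such an object $J$. For these $p$, and in either category, $\Ext^p(X,Y)$ is the cokernel of $\Ext^{p-1}(X,J)\to\Ext^{p-1}(X,J/Y)$. So the assertion follows by induction on $p$.
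\end{proof}

\section{Stratifications}\label{se:strat}

Fix a poset $\La$ and a map $\rho$ that assigns to each isoclass of simple objects in $\A$ a \emph{weight} in $\La$. For $Y\in\vA$ let $\supp Y$ be the set of weights of its simple subquotients. An \emph{ideal} is a subset $\Ga\subseteq\La$ such that $\mu\le\la\in\Ga$ implies $\mu\in\Ga$. It determines the Serre subcategory
\[\A_\Ga=\{X\in\A\mid\supp X\subseteq\Ga\}\]
and the functor $t_\Ga\colon\vA\to\vA_\Ga$. The subscripts $\le\la$ and $<\la$ refer to the obvious ideals. The \emph{stratum} at $\la$ is $\A_{\le\la}/\A_{<\la}$, and the corresponding functors are denoted by $q_\la$ and $s_\la$. For $Y\in\vA$ and a simple object $S$ of weight $\la$ set
\[\gr_\la Y=t_{\le\la}Y/t_{<\la}Y\qquad\text{and}\qquad\na(S)=t_{\le\la}I(S).\]

Let $\C^n_\la$ be the class of objects in $\vA_{\le\la}$ having depth at least $n$ with respect to $\A_{<\la}\subseteq\A_{\le\la}$. Thus an object of $\vA_{\le\la}$ lies in $\C^1_\la$ iff all its simple subobjects have weight $\la$. The \emph{costandard object} $\na(S)$ is injective in $\vA_{\le\la}$ and so lies in $\C^\infty_\la$. Lemma~\ref{le:depth} says that
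\begin{equation}\label{eq:layers}
\A_{<\la}\to\A_{\le\la}\text{ is $n$-homological}\quad\iff\quad\gr_\la I(S)\in\C^n_\la\text{ for all simple }S.
\end{equation}

\subsection*{Adapted orders}

The next definition is a variant of one by Dlab and Ringel \cite{DR}. It does not change when $\A$ is replaced by $\A^\op$, and every total order satisfies it.

\begin{defn}
The order on $\La$ is \emph{adapted} if the following holds. Whenever $X\in\A$ has simple top $S$ and simple socle $T$, and both $\rho(S)$ and $\rho(T)$ are maximal in $\supp X$, then $\rho(S)=\rho(T)$.
\end{defn}

\begin{lem}\label{le:top}
Let $Y'\subseteq Y$ in $\vA$ and $\mu\in\supp Y/Y'$. Then $Y$ has a finite length subobject with simple top of weight $\mu$ that is not contained in $Y'$.
\end{lem}
\begin{proof}
Choose $X\subseteq Y$ of minimal finite length such that $\mu$ is a weight of its image in $Y/Y'$. The sum $X'$ of all proper subobjects of $X$ does not have this property. So $X'$ is the unique maximal subobject, and $X/X'$ has weight $\mu$.
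\end{proof}

\begin{lem}\label{le:adapted}
Suppose that the order is adapted.
\begin{enumerate}
\item If $X\in\A$ has a simple socle or a simple top whose weight $\la$ is maximal in $\supp X$, then $X\in\A_{\le\la}$.
\item Let $\la$ be maximal in an ideal $\Ga$. Then $t_\Ga I(S)=\na(S)$ for every simple $S$ of weight $\la$. Each object in $\C^n_\la$ has depth at least $n$ with respect to $\A_{\Ga\setminus\{\la\}}\subseteq\A_\Ga$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By duality it suffices to treat the socle. If $X\notin\A_{\le\la}$, then $\supp X$ has a maximal element $\mu\ne\la$. A subobject of $X$ with simple top of weight $\mu$ shows that the order is not adapted.

(2) For the first assertion apply (1) to the finite length subobjects of $t_\Ga I(S)$. Now let $N\in\C^n_\la$ and take a minimal injective resolution in $\vA_{\le\la}$. Its terms in degrees less than $n$ are direct sums of objects $\na(S)$ with $\rho(S)=\la$. So they are injective in $\vA_\Ga$ and receive no non-zero morphism from $\A_{\Ga\setminus\{\la\}}$.
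\end{proof}

\subsection*{Filtrations of injective objects}

We first pass from filtrations to homological inclusions. This direction works for any poset.

\begin{prop}\label{pr:global}
Let $2\le n\le\infty$ and suppose that $I(S)\in\Filt(\C^n_\mu\mid\mu\ge\rho(S))$ for every simple object $S$. Then the following holds:
\begin{enumerate}
\item The order is adapted.
\item Let $Y\in\vA$ have a filtration with factors $N_\al\in\C^2_{\mu_\al}$, and let $\Ga$ be an ideal. Then $t_\Ga Y$ has a filtration whose factors are the $N_\al$ with $\mu_\al\in\Ga$, and $Y/t_\Ga Y$ has a filtration whose factors are the remaining $N_\al$, both in the given order.
\item The inclusion $\A_\Ga\to\A$ is $n$-homological for every ideal $\Ga$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $X\in\A$ have simple socle $T$ with $\rho(T)$ maximal in $\supp X$. Embed $X$ into $I(T)$ and intersect it with the given filtration. Each non-zero factor embeds into an object of $\C^n_\mu$ for some $\mu\ge\rho(T)$. Looking at its socle we get $\mu\in\supp X$, so $\mu=\rho(T)$. Hence $X\in\A_{\le\rho(T)}$, and $\supp X$ has no other maximal element.

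For the other parts we need the following observation. Let $p\ge1$ and suppose that $\A_{\Ga'}\to\A$ is $p$-homological for \emph{all} ideals $\Ga'$. Then for each ideal $\Ga$
\begin{equation}\label{eq:vanish}
\Ext^p_\A(X,N)=0\qquad(X\in\A_\Ga,\ N\in\C^{p+1}_\mu,\ \mu\notin\Ga).
\end{equation}
Indeed, $\mu$ is maximal in the ideal $\Ga'=\Ga\cup\{\nu\mid\nu\le\mu\}$. The group can be computed in $\vA_{\Ga'}$, where it vanishes by Lemma~\ref{le:adapted}. In particular, \eqref{eq:vanish} holds for $p=1$.

(2) Denote the filtration by $(F_\al)$ and set $\bar F_\al=F_\al/t_\Ga F_\al$. We obtain filtrations $(t_\Ga F_\al)$ of $t_\Ga Y$ and $(\bar F_\al)$ of $Y/t_\Ga Y$, together with exact sequences
\[0\lto t_\Ga F_{\al+1}/t_\Ga F_\al\lto N_\al\lto\bar F_{\al+1}/\bar F_\al\lto0.\]
If $\mu_\al\notin\Ga$, then $t_\Ga N_\al=0$ and the left hand term vanishes. We show by induction on $\al$ that the right hand term $Q$ vanishes when $\mu_\al\in\Ga$. The induction hypothesis gives $\bar F_\al\in\Filt(\C^2_\mu\mid\mu\notin\Ga)$. So for $X\in\A_\Ga$ both outer terms of the exact sequence
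\[\Hom(X,\bar F_{\al+1})\lto\Hom(X,Q)\lto\Ext^1_\A(X,\bar F_\al)\]
vanish, the last one by \eqref{eq:vanish} and Lemma~\ref{le:filt}. On the other hand, $Q$ is a quotient of $N_\al$ and lies in $\vA_\Ga$. Thus $Q=0$.

(3) Suppose that all inclusions $\A_\Ga\to\A$ are $p$-homological, where $1\le p<n$. Fix $\Ga$ and $S$, and set $Z=I(S)/t_\Ga I(S)$. This has depth at least $p$ with respect to $\A_\Ga\subseteq\A$, by Lemma~\ref{le:depth}. We have $Z\in\Filt(\C^n_\mu\mid\mu\notin\Ga)$ by (2). So \eqref{eq:vanish} and Lemma~\ref{le:filt} show that the depth is at least $p+1$. Hence all inclusions are $(p+1)$-homological, again by Lemma~\ref{le:depth}.
\end{proof}

For the converse we use the following \emph{chain condition}.
\begin{enumerate}
\item[(C)] For every simple object $S$, the set $\{\mu\in\supp I(S)\mid\mu\ge\rho(S)\}$ contains no infinite descending chain.
\end{enumerate}
Such a chain $\mu_1>\mu_2>\cdots$ would lie in the interval $[\rho(S),\mu_1]$. So (C) holds when the intervals of $\La$ satisfy the descending chain condition. It also holds for an arbitrary poset when $\A$ has enough injective objects.

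\begin{lem}\label{le:canonical}
Suppose that the order is adapted and that \textup{(C)} holds. Let $S$ be simple of weight $\la$ and set $I=I(S)$. Then $I$ has a filtration $(F_\al)_{\al\le\sigma}$, and there are pairwise different weights $\mu_\al\ge\la$ for $\al<\sigma$, with the following properties:
\begin{enumerate}
\item For each $\al<\sigma$ there are ideals $\Om\subseteq\Ga$ such that $\Ga\setminus\Om=\{\mu_\al\}$, $F_\al=t_\Om I$, and $F_{\al+1}=t_\Ga I$.
\item $\mu_0=\la$ and $F_1=\na(S)$.
\item $F_{\al+1}/F_\al$ belongs to $\C^1_{\mu_\al}$. It is isomorphic to $\gr_{\mu_\al}I$ provided that $\gr_{\mu_\al}I\in\C^2_{\mu_\al}$.
\end{enumerate}
\end{lem}
\begin{proof}
A well-founded partial order extends to a well-order. So we can enumerate the set in (C) as $(\mu_\al)_{\al<\sigma}$ such that $\mu_\al<\mu_\beta$ implies $\al<\beta$. Then $\mu_0=\la$. Consider the ideals
\[\Om_\al=\{\nu\in\La\mid\nu\not\ge\mu_\beta\text{ for all }\beta\ge\al\}\qquad(\al\le\sigma)\]
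and set $F_\al=t_{\Om_\al}I$. We have $\supp I\setminus\Om_\al=\{\mu_\beta\mid\beta\ge\al\}$. Thus $F_0=0$ and $F_\sigma=I$. The condition at limit ordinals holds because a finite length object has finite support.

Fix $\al<\sigma$ and write $\mu=\mu_\al$, $\Om=\Om_\al$. Then $\Om$ contains all $\nu<\mu$ but not $\mu$. So $\Ga=\Om\cup\{\mu\}$ is an ideal in which $\mu$ is maximal, and $F_{\al+1}=t_\Ga I$. This proves (1), and (2) follows from Lemma~\ref{le:adapted}.

All simple subobjects of $N=t_\Ga I/t_\Om I$ have weight $\mu$. The injective envelope of $N$ in $\vA_\Ga$ therefore lies in $\vA_{\le\mu}$ by Lemma~\ref{le:adapted}, so $N\in\C^1_\mu$. Since $t_{\le\mu}I\cap t_\Om I=t_{<\mu}I$, there is an exact sequence
\[0\lto\gr_\mu I\lto N\lto Q\lto0\qquad\text{with}\qquad Q=t_\Ga I/(t_\Om I+t_{\le\mu}I).\]
Each finite length subobject of $t_\Ga I$ with simple top of weight $\mu$ is contained in $t_{\le\mu}I$, by Lemma~\ref{le:adapted}. Thus $\mu\notin\supp Q$ by Lemma~\ref{le:top}, and $Q\in\vA_{<\mu}$. If $\gr_\mu I\in\C^2_\mu$, then the sequence shows that $\Hom(X,Q)=0$ for all $X\in\A_{<\mu}$. Hence $Q=0$.
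\end{proof}

We obtain a local-to-global principle that puts no restriction on the strata.

\begin{thm}\label{th:strat}
Suppose that \textup{(C)} holds. For $2\le n\le\infty$ the following are equivalent:
\begin{enumerate}
\item $I(S)\in\Filt(\C^n_\mu\mid\mu\ge\rho(S))$ for every simple object $S$.
\item The order is adapted and $\A_\Ga\to\A$ is $n$-homological for every ideal $\Ga$.
\item The order is adapted and $\A_{<\la}\to\A_{\le\la}$ is $n$-homological for every $\la$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) $\Rightarrow$ (2) is Proposition~\ref{pr:global}, and (2) $\Rightarrow$ (3) is clear. For (3) $\Rightarrow$ (1) combine \eqref{eq:layers} with Lemma~\ref{le:canonical}.
\end{proof}

\section{Highest weight categories}\label{se:hwt}

In this section $\rho$ is bijective. We write $L(\la)$ for the simple object of weight $\la$, and accordingly $I(\la)$ and $\na(\la)$.

\begin{defn}\label{de:hwt}
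The category $\A$ is a \emph{highest weight category} with respect to $\La$ if there are subobjects $L(\la)\subseteq\na_\la\subseteq I(\la)$ such that for all $\la\in\La$:
\begin{enumerate}
\item $\na_\la/L(\la)$ belongs to $\vA_{<\la}$.
\item $I(\la)/\na_\la$ belongs to $\Filt(\na_\mu\mid\mu>\la)$.
\end{enumerate}
\end{defn}

In that case $\na_\la=\na(\la)$, because $I(\la)/\na_\la$ has no simple subobject of weight $\le\la$ by Lemma~\ref{le:filt}. The definition in \cite{CPS} is stated for $\vA$. It asks in addition for a base field, an interval-finite poset, filtrations of length at most $\omega$, and the finiteness of certain dimensions and multiplicities. The definition in \cite{Kr} uses projective objects; it is compared with ours in Corollary~\ref{co:finite}.

\begin{lem}\label{le:semisimple}
The following are equivalent:
\begin{enumerate}
\item $\A_\Ga/\A_\Om$ is semisimple for all ideals $\Om\subseteq\Ga$ such that $\Ga\setminus\Om$ is an antichain.
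\item The same holds for antichains having at most two elements.
\item The order is adapted and $\na(\la)/L(\la)\in\vA_{<\la}$ for all $\la$.
\end{enumerate}
In that case $\C^2_\la=\C^\infty_\la$, and this class consists of the direct sums of copies of $\na(\la)$.
\end{lem}
\begin{proof}
A length category is semisimple iff its simple objects are injective. So $\A_\Ga/\A_\Om$ is semisimple iff $t_\Ga I(\la)/L(\la)\in\vA_\Om$ for all $\la\in\Ga\setminus\Om$.

(1) $\Rightarrow$ (2) is clear.

(2) $\Rightarrow$ (3): The assertion about $\na(\la)$ says that the stratum at $\la$ is semisimple. Suppose that $X\in\A$ has socle $L(\la)$ and top $L(\mu)$, where $\la\ne\mu$ are maximal in $\supp X$. Let $\Ga$ be the ideal generated by $\supp X$ and $\Om=\Ga\setminus\{\la,\mu\}$. Then $X/L(\la)$ embeds into $t_\Ga I(\la)/L(\la)$ but does not lie in $\vA_\Om$, a contradiction.

(3) $\Rightarrow$ (1): Each $\la\in\Ga\setminus\Om$ is maximal in $\Ga$, and all smaller weights lie in $\Om$. Now apply Lemma~\ref{le:adapted}.

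Finally, let $N\in\C^2_\la$. Its injective envelope $E$ in $\vA_{\le\la}$ is a direct sum of copies of $\na(\la)$. We have $E/N\in\vA_{<\la}$ by (3), since $N$ contains the socle of $E$. Also $\Hom(X,E/N)\cong\Ext^1_\A(X,N)=0$ for all $X\in\A_{<\la}$. Thus $N=E$. Conversely, any direct sum of copies of $\na(\la)$ lies in $\C^\infty_\la$.
\end{proof}

We call the stratification \emph{semisimple} if the conditions of the lemma hold. For a total order this just means that each stratum is semisimple.

The \emph{standard object} $\De(\la)$ is by definition the costandard object of weight $\la$ for $\A^\op$. In general it is a pro-object of $\A$. Its non-zero finite length quotients form an inverse system of objects $X\in\A_{\le\la}$, equipped with compatible epimorphisms $X\to L(\la)$. We set
\[\Ext^p_\A(\De(\la),Y)=\varinjlim_X\Ext^p_\A(X,Y)\qquad(Y\in\vA).\]
These functors have the usual long exact sequences and preserve directed colimits, so Lemma~\ref{le:filt} applies to them. When $\De(\la)$ has finite length they are the ordinary Ext functors.

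The following result contains Theorem~\ref{th:main}.

\begin{thm}\label{th:hwt}
Suppose that \textup{(C)} holds. Then the following are equivalent:
\begin{enumerate}
\item $\A$ is a highest weight category.
\item The stratification is semisimple, and $\A_\Ga\to\A$ is homological for every ideal $\Ga$.
\item The stratification is semisimple, and $\A_{<\la}\to\A_{\le\la}$ is homological for every $\la$.
\item The stratification is semisimple, and $\Ext^2_{\A_{<\la}}(X,Y)\to\Ext^2_{\A_{\le\la}}(X,Y)$ is surjective for every $\la$ and all $X,Y\in\A_{<\la}$.
\item The stratification is semisimple, and $\Ext^2_\A(\De(\la),\na(\mu))=0$ for all $\la,\mu$.
\end{enumerate}
\end{thm}

\begin{rem}\label{re:hwt}
(1) Condition (C) is used only for (4) $\Rightarrow$ (1) and (5) $\Rightarrow$ (1). The proof of (2) $\Rightarrow$ (5) only needs the inclusions to be $2$-homological.

(2) When $\La$ is countable and interval-finite, one can choose $\sigma\le\omega$ in Lemma~\ref{le:canonical}. If moreover each $\gr_\mu I(\la)$ has a socle of finite length, then the proof yields good filtrations of length at most $\omega$, as in \cite{CPS}.
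\end{rem}

\begin{proof}[Proof of Theorem~\ref{th:hwt}]
(1) $\Rightarrow$ (2): We have $\na(\mu)\in\C^\infty_\mu$ for all $\mu$. So Proposition~\ref{pr:global} and Lemma~\ref{le:semisimple} apply.

(2) $\Rightarrow$ (3) $\Rightarrow$ (4) is clear.

(4) $\Rightarrow$ (1): By Lemma~\ref{le:depth} and \eqref{eq:layers}, each $\gr_\mu I(\la)$ lies in $\C^2_\mu$. So it is a direct sum of copies of $\na(\mu)$ by Lemma~\ref{le:semisimple}. Now refine the filtration from Lemma~\ref{le:canonical}.

(2) $\Rightarrow$ (5): We may compute the group in $\A_\Ga$, where $\Ga$ is the ideal generated by $\la$ and $\mu$. If $\mu$ is maximal in $\Ga$, then $\na(\mu)$ is injective in $\vA_\Ga$ by Lemma~\ref{le:adapted}. Otherwise $\A_\Ga=\A_{\le\la}$, and $\De(\la)$ is injective in the ind-completion of $\A_\Ga^\op$. Then $\Ext^2_{\A_\Ga}(\De(\la),-)$ vanishes on $\A_\Ga$, and hence on $\vA_\Ga$.

(5) $\Rightarrow$ (1): Take the filtration of $I=I(\la)$ from Lemma~\ref{le:canonical}. By Lemma~\ref{le:semisimple} it suffices to show that $N=F_{\al+1}/F_\al$ lies in $\C^2_{\mu_\al}$, and we use induction on $\al$. Set $Z=I/F_\al$ and fix $\nu<\mu_\al$. The induction hypothesis implies that $F_\al$ is filtered by costandard objects. Thus
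\[\Ext^1_\A(\De(\nu),Z)\cong\Ext^2_\A(\De(\nu),F_\al)=0.\]
By Lemma~\ref{le:canonical}(1), neither $Z$ nor $Z/N$ receives a non-zero morphism from $\A_{\le\nu}$. The first fact shows that each epimorphism $X\to L(\nu)$ in $\A_{\le\nu}$ induces an injection $\Ext^1_\A(L(\nu),Z)\to\Ext^1_\A(X,Z)$. Passing to the colimit gives $\Ext^1_\A(L(\nu),Z)=0$. The second fact then gives $\Ext^1_\A(L(\nu),N)=0$. We know already that $N\in\C^1_{\mu_\al}$, so the proof is complete.
\end{proof}

\subsection*{Recollements}

Next we relate the theorem to its finite predecessor.

\begin{lem}\label{le:recollement}
Suppose that the stratification is semisimple. Then the stratum at $\la$ is equivalent to $\mod\End_\A(L(\la))$. The inclusion $\A_{<\la}\to\A_{\le\la}$ induces a recollement if and only if $\De(\la)$ and $\na(\la)$ have finite length.
\end{lem}
\begin{proof}
The stratum is semisimple with unique simple object $q_\la L(\la)$, which has the same endomorphism ring as $L(\la)$. The inclusion always has both adjoints, given by the largest subobject and the largest quotient in $\A_{<\la}$. An ind-object is determined by the functor it represents on $\A_{\le\la}$. So the quotient functor has a right adjoint iff $s_\la$ preserves finite length, that is, iff $s_\la q_\la L(\la)\cong\na(\la)$ has finite length. The left adjoint is treated dually.
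\end{proof}

In \cite[Definition~3.1]{Kr} a highest weight category is given by exact sequences $0\to U_i\to P_i\to\De_i\to0$ in $\A$, for $1\le i\le n$. It is required that $\End(\De_i)$ is a division ring, that $\Hom(\De_i,\De_j)=0$ for $i>j$, that $U_i\in\Filt(\De_j\mid j>i)$, and that $\bigoplus_iP_i$ is a projective generator. Moreover, $\A$ is called \emph{Ext-finite} if $\Ext^1_\A(S,T)$ has finite dimension over $\End(T)$ for all simple objects $S,T$.

\begin{cor}\label{co:finite}
A length category $\A$ with finitely many simple objects is a highest weight category in the sense of \cite{Kr} if and only if it is Ext-finite and its simple objects can be totally ordered such that each inclusion $\A_{<\la}\to\A_{\le\la}$ is $2$-homological with semisimple quotient. These inclusions are then homological. They induce recollements if also $\A^\op$ is Ext-finite.
\end{cor}
\begin{proof}
Suppose that $\A$ is a highest weight category in the sense of \cite{Kr}. It is Ext-finite because it has enough projective objects. The object $\De_n$ is projective, so the kernel of $\Hom(\De_n,-)$ is a Serre subcategory with quotient $\mod\End(\De_n)$. By \cite[Lemma~3.3]{Kr}, its inclusion is homological and it is a highest weight category with standard objects $\De_1,\ldots,\De_{n-1}$. Induction provides the order.

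Conversely, the assumptions imply that $\A$ and $\A^\op$ satisfy all conditions of Theorem~\ref{th:hwt}. We work in the ind-completion of $\A^\op$. There $\Ext^1(T,Y)$ has finite dimension over $\End(T)$ when $T$ is simple and $Y$ has finite length. So if such an object $Y$ is contained in an object $Z$ with simple socle, then the socle of $Z/Y$ has finite length. We deduce by induction on $\la$ that all $t_{\le\la}I(\mu)$ have finite length. Indeed, $\na(\la)/L(\la)$ embeds into a finite direct sum of objects $t_{<\la}I(\mu)$, and each $\gr_\la I(\mu)$ embeds into a finite direct sum of copies of $\na(\la)$.

Thus the inclusions $\na(\la)\to I(\la)$ belong to $\A^\op$. Read in $\A$, they give the required exact sequences. For this note that $\End(\na(\la))\cong\End(q_\la L(\la))$ is a division ring, and that $\Hom(\na(\mu),\na(\la))=0$ for $\mu<\la$. The last assertion follows by symmetry from Lemma~\ref{le:recollement}.
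\end{proof}

\subsection*{Opposite categories and subquotients}

Condition (2) of Theorem~\ref{th:hwt} is self-dual. So the left-right symmetry of quasi-hereditary algebras \cite{CPS} extends as follows.

\begin{cor}\label{co:dual}
Suppose that the intervals of $\La$ satisfy the descending chain condition. Then $\A$ is a highest weight category if and only if $\A^\op$ is one.\qed
\end{cor}

For the posets considered in \cite{CPS}, the highest weight property can be tested on finitely many weights at a time. The case of finite principal ideals is treated in \cite{BS}.

\begin{cor}
Let $\La$ be interval-finite. Then $\A$ is a highest weight category if and only if $\A_\Ga/\A_\Om$ is a highest weight category with respect to $\Ga\setminus\Om$ for all ideals $\Om\subseteq\Ga$ with $\Ga\setminus\Om$ finite.
\end{cor}
\begin{proof}
Write $q\colon\vA_\Ga\to\vA_\Ga/\vA_\Om$ for the quotient functor. If $\A$ is a highest weight category, apply $q$ to the filtration of $t_\Ga I(\la)$ from Proposition~\ref{pr:global}(2). This shows that the objects $q\na(\la)$ with $\la\in\Ga\setminus\Om$ satisfy Definition~\ref{de:hwt}.

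For the converse, note that a highest weight category with respect to an antichain is semisimple. So the stratification of $\A$ is semisimple by Lemma~\ref{le:semisimple}. Fix $\mu\le\la$, set $N=\gr_\la I(\mu)$, and let $E$ be its injective envelope in $\vA_{\le\la}$. By \eqref{eq:layers} and Theorem~\ref{th:hwt} it suffices to show that $N=E$.

Suppose that $\nu\in\supp E/N$. Let $\Ga$ be the ideal generated by $\la$ and $\Om=\Ga\setminus([\mu,\la]\cup[\nu,\la])$. Then $qE$ is a direct sum of injective envelopes of $qL(\la)$, and $qN$ contains its socle. It follows that $qN=\gr_\la(qt_\Ga I(\mu))$. This object is injective, by Theorem~\ref{th:hwt}, \eqref{eq:layers}, and Lemma~\ref{le:semisimple}, all applied to $\A_\Ga/\A_\Om$. Hence $qN=qE$, which contradicts $\nu\notin\Om$.
\end{proof}

\section{Stratified categories}\label{se:eps}

We return to an arbitrary weight map $\rho$ and fix a sign function $\e\colon\La\to\{+,-\}$. For a simple object $S$ of weight $\la$ set
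\[\na_\e(S)=\begin{cases}s_\la q_\la S&\text{if }\e(\la)=+,\\ \na(S)&\text{if }\e(\la)=-.\end{cases}\]
The following terminology comes from \cite{ADL,BS,Wi}, except that our filtrations are transfinite.

\begin{defn}
The category $\A$ is \emph{$\e$-stratified} if $I(S)\in\Filt(\na_\e(T)\mid\rho(T)\ge\rho(S))$ for every simple object $S$. The stratification is \emph{$\e$-exact} if $s_\la$ is exact whenever $\e(\la)=+$, and the corresponding functor for $\A^\op$ is exact whenever $\e(\la)=-$.
\end{defn}

\begin{lem}\label{le:exact}
Let $\B\subseteq\A$ be a Serre subcategory with functors $t,q,s$ as in \S\ref{se:loc}. Let $s'$ be the analogue of $s$ for $\B^\op\subseteq\A^\op$, and set $\mathcal F=\Filt(sqT\mid T\notin\B\text{ simple})$.
\begin{enumerate}
\item The functor $s$ is exact iff $I(S)\in\mathcal F$ for all simple $S\notin\B$. In that case every closed object belongs to $\mathcal F$ and has infinite depth.
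\item The functor $s'$ is exact iff $q$ preserves injectivity. In that case, if $I$ is injective and $I/tI$ is closed, then $I/tI$ is injective.
\end{enumerate}
\end{lem}
\begin{proof}
A directed union of closed objects is closed, so $s$ preserves directed unions. Given an epimorphism $M\to M'$, each finite length subobject of $M'$ is the image of a finite length subobject of $M$. It follows that $s$ is exact once it is exact on $\A/\B$. The same applies to $s'$.

(1) Let $s$ be exact and $N$ closed. Apply $s$ to a filtration of $qN$ with simple factors, and to an injective resolution of $qN$. This shows that $N$ lies in $\mathcal F$ and has infinite depth. In particular, $I(S)\in\mathcal F$ for $S\notin\B$.

Conversely, let $F_1$ be the first step of a filtration showing that $I(S)\in\mathcal F$. Then $qF_1=qS$, and $I(S)/F_1$ is closed by Lemma~\ref{le:filt}. So $s$ takes the epimorphism $qI(S)\to qI(S)/qS$ to the epimorphism $I(S)\to I(S)/F_1$. Hence the derived functor $R^1s$ vanishes on all simple objects, and $s$ is exact on $\A/\B$.

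(2) For an injective object $I\in\vA$, the exact functor $\Hom(-,I)$ on $\A^\op$ extends by directed colimits to an exact functor $H_I$ on the ind-completion of $\A^\op$. Together these functors detect non-zero objects, and therefore exactness. Write $I$ as the union of its finite length subobjects $Y$. For $M\in\A/\B$ the adjunction gives natural isomorphisms
\[H_I(s'M)\cong\varinjlim_Y\Hom(Y,s'M)\cong\varinjlim_Y\Hom_{\A/\B}(M,qY)\cong\Hom(M,qI),\]
where the second term is formed in the ind-completion of $\A^\op$. Thus $s'$ is exact iff $\Hom(-,qI)$ is exact on $\A/\B$ for all $I$, that is, iff each $qI$ is injective. Finally, if $I/tI$ is closed, then it is isomorphic to $sqI$.
\end{proof}

For finite dimensional algebras the following theorem is due to Wiggins \cite[Theorem~7.4]{Wi}. Adaptedness takes the place of the compatibility axiom for adjoints in his definition of a stratification.

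\begin{thm}\label{th:eps}
Suppose that \textup{(C)} holds. Then the following are equivalent:
\begin{enumerate}
\item $\A$ is $\e$-stratified.
\item The order is adapted, the stratification is $\e$-exact, and $\A_\Ga\to\A$ is homological for every ideal $\Ga$.
\item The order is adapted, the stratification is $\e$-exact, and $\A_{<\la}\to\A_{\le\la}$ is $2$-homological for every $\la$.
\end{enumerate}
\end{thm}
\begin{proof}
We use Lemma~\ref{le:exact} for the inclusions $\A_{<\la}\subseteq\A_{\le\la}$.

(1) $\Rightarrow$ (3): Each $\na_\e(T)$ lies in $\C^2_{\rho(T)}$. By Proposition~\ref{pr:global} the order is adapted and the inclusions are $2$-homological. Two applications of part (2) of that proposition show that
\[\gr_\la I(S)\in\Filt(\na_\e(T)\mid\rho(T)=\la).\]
If $\e(\la)=+$, then $s_\la$ is exact by Lemma~\ref{le:exact}(1), since $\gr_\la I(S)=\na(S)$ for $S$ of weight $\la$. If $\e(\la)=-$, then $\gr_\la I(S)$ is injective in $\vA_{\le\la}$ by Lemma~\ref{le:filt}, and so it is a direct sum of objects $\na(T)$ of weight $\la$. Thus $q_\la t_{\le\la}I(S)\cong q_\la\gr_\la I(S)$ is injective for all $S$, and $q_\la$ preserves injectivity.

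(3) $\Rightarrow$ (1) and (2): The objects $\gr_\la I(S)$ are closed by \eqref{eq:layers}. For either sign, Lemma~\ref{le:exact} shows that they belong to $\Filt(\na_\e(T)\mid\rho(T)=\la)$ and to $\C^\infty_\la$. Now (1) follows from Lemma~\ref{le:canonical}, and (2) from \eqref{eq:layers} and Theorem~\ref{th:strat}.

(2) $\Rightarrow$ (3) is clear.
\end{proof}

In particular, when the intervals of $\La$ satisfy the descending chain condition, $\A$ is $\e$-stratified if and only if $\A^\op$ is $(-\e)$-stratified. This extends a result of \'Agoston, Dlab, and Luk\'acs \cite{ADL}.

\section{Descending chains}\label{se:examples}

Fix a field $k$ and a poset $\La$ having an infinite descending chain in one of its intervals. Then $\La$ contains a chain
\[\La_0=\{z_1>z_2>z_3>\cdots>0\},\]
where $0$ denotes a lower bound of the $z_i$. An ideal of $\La_0$ is empty, equal to $\{0\}$, or cofinite.

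It suffices to construct examples with weights in $\La_0$. Indeed, one then takes the product with the semisimple category of finite dimensional vector spaces graded by $\La\setminus\La_0$. The intersections of $\La_0$ with the ideals of $\La$ are precisely the ideals of $\La_0$, and an antichain meets $\La_0$ in at most one element. So the properties considered below carry over.

The first example shows that the homological conditions in Theorem~\ref{th:hwt} are no longer equivalent, and that no bound on the degree can be used to test condition (2).

\begin{exm}
Fix $n\ge2$ and set $m=n+1$. We construct a category that satisfies conditions (3)--(5) of Theorem~\ref{th:hwt}, such that all inclusions $\A_\Ga\to\A$ are $n$-homological but one of them is not $(n+1)$-homological.

Choose a map $\deg\colon\La_0\to\mathbb Z/m$ such that $0$ is the only element of degree zero and all other fibres are infinite. Consider vector spaces $V=\bigoplus_{z\in\La_0}V_z$, graded by $V^i=\bigoplus_{\deg z=i}V_z$, together with a linear map $d$ of degree one satisfying $d^2=0$. Morphisms commute with $d$ and with the projections $\pi_z$ onto the $V_z$. Let $\A$ be the category of finite dimensional objects.

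Since $V^0=V_0$, we have $d\pi_0d=0$. So any composite of projections and more than $m$ factors $d$ vanishes. Therefore each vector lies in a finite dimensional subobject, the category of all objects is $\vA$, and the simple objects are one dimensional. For $z\ne0$ and $0\ne v\in I(z)_z$, the same relation shows that the subobject generated by $v$ has $z$-component $kv$. This subobject contains the socle, so $v\in L(z)$. Also $\A_{\{0\}}=\mod k$. Thus the stratification is semisimple.

Write $(-)^*$ for the $k$-dual. The functors $V\mapsto(V_z)^*$ and $V\mapsto(V^i)^*$ are exact and take colimits to limits. So they are represented by injective objects, namely $I(z)$ and an object $J^i$. For $z$ of degree $j$, the duals of $\pi_zd$ and $d$ give a complex
\begin{equation}\label{eq:resolution}
0\lto L(z)\lto I(z)\lto J^{j-1}\lto J^{j-2}\lto\cdots
\end{equation}
which is clearly exact at $L(z)$ and $I(z)$. We claim that it is exact everywhere. Let $K$ be the kernel at a term $J^i$. Its inclusion corresponds to some $\phi\in(K^i)^*$ with $\phi d=0$. Choose $y\in\La_0$ of degree $i+1$, taking $y=z$ if the preceding term is $I(z)$. Set $W=K\oplus kw$ with $w\in W_y$ and $dw=0$, and replace the differential on $K^i$ by $v\mapsto dv+\phi(v)w$. Then $W\to K$ is an epimorphism in $\vA$. On $W$ we have $\phi=\psi d$, where $\psi$ takes the coefficient of $w$. So $W\to K\to J^i$ factors through the preceding term, which proves the claim.

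A cofinite ideal $\Ga$ contains elements of all degrees. So for $z\in\Ga$ the functor $t_\Ga$ takes \eqref{eq:resolution} to the analogous injective resolution in $\vA_\Ga$. Hence \eqref{eq:compare} is bijective in all degrees when $Y$ is simple, and $\A_\Ga\to\A$ is homological by the five lemma. On the other hand, \eqref{eq:resolution} shows that $\Ext^p_\A(L(0),L(0))\ne0$ if and only if $m$ divides $p$. Thus $\A_{\{0\}}\to\A$ is $n$-homological but not $(n+1)$-homological. Conditions (3) and (4) follow, and (5) holds by Remark~\ref{re:hwt}.
\end{exm}

It remains to see that even condition (2) does not yield good filtrations.

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Rename the elements of $\La_0$ as $x_1>y_1>x_2>y_2>\cdots>0$. Consider the quiver with these vertices and the following arrows, for all $i\ge1$.
\[
\begin{tikzcd}[column sep=huge,row sep=huge]
x_i \arrow[shift left]{r}{c_i} \arrow[shift right]{dr}[swap]{b_i}
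& y_i \arrow[shift left]{l}{u_i} \arrow{r}{v_i}
& x_{i+1} \arrow[shift left]{dl}{b_{i+1}}\\
& 0 \arrow[shift right]{ul}[swap]{a_i} \arrow[shift left]{ur}{a_{i+1}}
\end{tikzcd}
\]
Paths are composed from left to right. We declare a path of length two to be zero unless its middle vertex is one of the $x_i$, and we impose the relations
\[u_ib_i=v_ib_{i+1}=:w_i.\]
Then all paths of length three vanish. Let $\A$ be the category of representations of finite total dimension. Its simple objects correspond to the vertices, and its $\Hom$ and $\Ext^1$ spaces are finite dimensional.

The object $I(z)$ has a basis of vectors $p^*$, where $p$ runs through the non-zero paths ending in $z$, taken up to the relations. The vector $p^*$ sits at the starting vertex of $p$. An arrow $\gamma$ sends it to $r^*$ if $p=\gamma r$, and to zero otherwise. Indeed, this representation is a union of finite dimensional ones, and it represents the exact functor $V\mapsto(V_z)^*$ on $\A$.

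The subobject $t_\Ga I(z)$ is spanned by those $p^*$ for which all paths representing $p$ stay in $\Ga$. We list the paths, grouped by the highest vertex visited by a representative. Here $e$ denotes a trivial path, and the terms involving $v_0$ are omitted.
\begin{align*}
I(x_i)&:\quad\{e,\,a_i,\,u_i\}_{x_i},\quad\{v_{i-1}\}_{y_{i-1}}\\
I(y_i)&:\quad\{e\}_{y_i},\quad\{c_i,\,a_ic_i,\,u_ic_i\}_{x_i},\quad\{v_{i-1}c_i\}_{y_{i-1}}\\
I(0)&:\quad\{e\}_0,\quad\{b_j,\,a_jb_j,\,w_j\}_{x_j}\quad(j\ge1)
\end{align*}
So $\na(0)$ and $\na(y_i)$ are simple, while $\na(x_i)$ has basis $e^*,a_i^*,u_i^*$. In particular, the stratification is semisimple. Moreover, each non-zero $\gr_\mu I(z)$ is isomorphic to $\na(\mu)$. Thus all inclusions $\A_{<\mu}\to\A_{\le\mu}$ are homological by \eqref{eq:layers}, and so is $\A_\Ga\to\A$ for every cofinite ideal $\Ga$.

For the ideal $\{0\}$ we use the exact sequences
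\begin{gather*}
0\lto L(0)\lto I(0)\lto\bigoplus_iI(x_i)\lto\bigoplus_iL(y_i)\lto0,\\
0\lto L(y_i)\lto I(y_i)\lto I(x_i)\lto0.
\end{gather*}
The maps between the injective objects delete the last arrow of a path, and $w_i^*$ is sent to $u_i^*+v_i^*$. Splicing gives an injective resolution of $L(0)$ in which $I(0)$ occurs only in degree zero. So $\Ext^p_\A(L(0),L(0))=0$ for all $p>0$, and $\A_{\{0\}}\to\A$ is homological. This proves (1).

The costandard objects have finite length. So do the standard objects, because $\De(0)=L(0)$ and only finitely many non-zero paths start in any other vertex. Thus (2) follows from Lemma~\ref{le:recollement}.

Finally, suppose that $\A$ is a highest weight category for some partial order $\preceq$, with costandard objects $\na'(z)$. This order is adapted by Proposition~\ref{pr:global}. The vector $(a_ib_i)^*$ generates a subobject of $I(0)$ with composition factors $L(0),L(x_i),L(0)$. It is not contained in $\na'(0)$, where $L(0)$ occurs only once. Hence $0\prec x_i$ by Lemma~\ref{le:adapted}. In the same way the vector $(u_ic_i)^*$ shows that $y_i\prec x_i$.

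The socle of $I(0)/L(0)$ is spanned by the $b_i^*$, which have weights $x_i\succ0$. So $\na'(0)=L(0)$, and the first step of a good filtration of $I(0)/L(0)$ is isomorphic to $\na'(x_i)$ for some $i$. Since $y_i\prec x_i$, the object $\na'(x_i)$ contains $u_i^*$, a non-zero vector at $y_i$ that is annihilated by $v_i$. But the space of $I(0)/L(0)$ at $y_i$ is spanned by $w_i^*$, and $v_i$ sends this vector to $b_{i+1}^*\ne0$. This contradiction is not affected by additional semisimple blocks, so it proves (3).
\end{proof}

\end{document}
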